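\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{Proof}{\par\medskip\noindent{\em Proof.} \rm}{\hfill$\square$\par\medbreak}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\la{\lambda}
\def\ga{\gamma}
\def\si{\sigma}
\def\om{\omega}
\def\de{\delta}
\def\dn{\partial_\nu}
\def\Ob{{\cal O}}
\def\Ex{{\cal E}}
\def\Hs{{\cal H}}

\title{\bf Sharp reachability results for weakly coupled\\ wave--Petrovsky systems with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a viscoelastic wave equation coupled with a Petrovsky equation and controlled from the boundary. On $(0,\pi)$, with kernel $\beta e^{-\eta t}$, Loreti and Sforza proved reachability for $\eta>3\beta/2$ and $T>2\pi$. We show that it holds if and only if $T\ge2\pi$, for all coupling constants and all bounded Prony series of integral at most one. In any dimension, for nonzero coupling constants, reachability in time $T$ is equivalent to boundedness of the kernel together with high frequency observability of the wave equation in the same time. When the system is reachable in some time, it is approximately reachable in every positive time. The results cover all completely monotone kernels of integral at most one, except that an explicit discrete set of couplings is excluded when the Laplace transform of the kernel is algebraic but not rational.
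\end{abstract}

\noindent{\bf Keywords:} coupled systems; completely monotone kernels; critical time; unique continuation; reachability.

\section{Introduction}

Our purpose is to determine the kernels and the times for which a wave--Petrovsky system with memory can be steered from rest to an arbitrary target.

In \cite{LS} Loreti and Sforza considered this problem on the interval $(0,\pi)$, with relaxation kernel $\beta e^{-\eta t}$, $0<\beta<\eta$. By means of Ingham type estimates they proved reachability under the conditions
$$\eta>3\beta/2\,,\qquad T>2\pi\,,$$
see \cite[Theorem 6.1]{LS}. We know of no later improvement for this system. The same authors have treated wave--wave systems \cite{LS2} and the Burgers model \cite{LS3}. Coupled systems without memory were studied by Komornik and Loreti \cite{KL1,KL2} and by Mehrenberger \cite{Me}. For a single viscoelastic equation we refer to Leugering \cite{Leu} and, as regards sharp control times for smooth kernels, to \cite{AB,LPS,P1}.

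The kernels of linear viscoelasticity are those for which the relaxation function $1-\int_0^tk$ is completely monotone. Accordingly, we assume throughout that
\begin{equation}\tag{K}
(-1)^jk^{(j)}(t)\ge0\quad(t>0,\ j\ge0)\,,\qquad \int_0^\infty k(t)\,dt\le1\,,
\end{equation}
and we write $k(0)=k(0^+)\in[0,\infty]$. The main examples are the Prony series $\sum_l\beta_le^{-\eta_lt}$, finite or infinite, with $\beta_l,\eta_l>0$ and $\sum_l\beta_l/\eta_l\le1$.

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded connected open set with smooth boundary. Let $\Gamma$ be a nonempty open subset of $\partial\Omega$, and let $A,B\in\R$. Denoting by $*$ the convolution over $(0,t)$, we consider
\begin{equation}\label{eq:sys}
\begin{cases}
u_{1tt}-\Delta u_1+k*\Delta u_1+Au_2=0&\text{in }(0,T)\times\Omega\,,\\
u_{2tt}+\Delta^2u_2+Bu_1=0&\text{in }(0,T)\times\Omega\,,\\
u_1=g_1{\bf 1}_\Gamma\,,\quad u_2=0\,,\quad\Delta u_2=g_2{\bf 1}_\Gamma&\text{on }(0,T)\times\partial\Omega\,,\\
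u_1=u_{1t}=u_2=u_{2t}=0&\text{at }t=0\,.
\end{cases}
\end{equation}
We call \eqref{eq:sys} {\em reachable in time $T$} if every element of
$$\Hs=L^2(\Omega)\times H^{-1}(\Omega)\times H^1_0(\Omega)\times H^{-1}(\Omega)$$
equals $(u_1,u_{1t},u_2,u_{2t})(T)$ for some $g_1,g_2\in L^2((0,T)\times\Gamma)$. For $\Omega=(0,\pi)$ and $\Gamma=\{\pi\}$ the controls and the targets are those of \cite{LS}.

We compare this property with the following inequality for the solutions of $v_{tt}=\Delta v$, $v|_{\partial\Omega}=0$, with initial data $(v_0,v_1)$:
\begin{equation}\tag{$W_T$}
\|v_0\|_{H^1_0}+\|v_1\|_{L^2}\le C\big(\|\dn v\|_{L^2((0,T)\times\Gamma)}+\|v_0\|_{L^2}+\|v_1\|_{H^{-1}}\big)\,.
\end{equation}
This is the estimate provided by the geometric control condition \cite{BLR}.

One technical hypothesis will be needed. Let $\la_1<\la_2<\cdots$ be the distinct Dirichlet eigenvalues of $-\Delta$, and set
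\begin{equation}\label{eq:G}
G(a,b,c)=\frac{(ab+bc+ca)(a+b)(b+c)(c+a)}{a+b+c}\,,\qquad
\Ex=\{G(\la_i,\la_j,\la_l):\ i<j<l\}\,.
\end{equation}
The set $\Ex\subset(0,\infty)$ has no finite accumulation point. The hypothesis is
\begin{equation}\tag{H}
\text{if the Laplace transform of $k$ is algebraic but not rational, then } AB\notin\Ex\,.
\end{equation}
{\em For Prony series {\rm (H)} is no restriction.} Indeed, the transform of a finite sum is rational, while that of an infinite series is unbounded near infinitely many points and so is not algebraic.

Under (K) and (H) we prove the following, see Theorem \ref{th:main} and Corollary \ref{co:main}.
\begin{itemize}
\item[$a)$] For $\Omega=(0,\pi)$, $\Gamma=\{\pi\}$ and arbitrary $A,B$, the system is reachable in time $T$ if and only if $k(0)<\infty$ and $T\ge2\pi$.
\item[$b)$] In any dimension, if $AB\ne0$, the system is reachable in time $T$ if and only if $k(0)<\infty$ and $(W_T)$ holds.
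\item[$c)$] If $AB\neq0$ and the system is reachable in some time, then the states reached at time $T$ are dense in $\Hs$ for every $T>0$.
\end{itemize}
Property $c)$ is produced by the coupling: a free string is not approximately controllable for $T<2\pi$. We do not know whether (H) can be dropped, and we do not treat the case $AB=0$ when $d\ge2$.

The reduction to a uniqueness theorem, by MacCamy's transformation and a compactness argument, is a familiar one, see \cite{P1,P2}. The uniqueness theorem presents three difficulties.
\begin{enumerate}
\item The system is not invariant under time translations, and at the critical time the interval cannot be shortened. We form a combination of the two observations in which the wave frequencies cancel, and prove that it vanishes for all times. Its coefficients involve a root of the characteristic equation which is not single valued, and this forces each observation to vanish (Lemma \ref{le:irr} and Theorem \ref{th:uniq}).
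\item For large $AB$ three different modes may share an exponent, and two observations cannot separate them. We show that these resonances are too few to build a solution without past history (Lemma \ref{le:count}).
\item If $AB=0$, uniqueness in small time may fail. On the interval we then reach $T=2\pi$ by a positivity argument (Proposition \ref{pr:string}).
\end{enumerate}

The paper is organized as follows. Section 2 collects known facts. Section 3 recalls the duality with the adjoint system. Section 4 studies the characteristic equation. Section 5 contains the estimates and the uniqueness theorems, from which the reachability results are deduced in Section 6.

\section{Preliminaries}

Let $L=-\Delta$ with domain $H^2(\Omega)\cap H^1_0(\Omega)$, and let $E_n$ be the eigenspace of $\la_n$. We denote by $X_r$ the scale of spaces with norms $\|v\|_r=\|L^{r/2}v\|_{L^2}$, so that $X_1=H_0^1(\Omega)$ and $X_{-1}=H^{-1}(\Omega)$. We set $Y=L^2(\Gamma)$. The normal derivative $\dn:X_2\to Y$ is compact. All equations have real coefficients, so we may work with complex valued functions. The letters $c,C$ denote positive constants.

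\begin{proposition}\label{pr:known}
\begin{itemize}
\item[(i)] For every $T>0$, the solutions of $v''+Lv=f$ and of $v''+L^2v=f$ with initial data $(v_0,v_1)$ satisfy, respectively,
\begin{align*}
\|\dn v\|_{L^2(0,T;Y)}&\le C_T\big(\|v_0\|_1+\|v_1\|_0+\|f\|_{L^1(0,T;X_0)}\big)\,,\\
\|\dn v\|_{L^2(0,T;Y)}&\le C_T\big(\|v_0\|_1+\|v_1\|_{-1}+\|f\|_{L^1(0,T;X_{-1})}\big)\,.
\end{align*}
\item[(ii)] The map $\dn:E_n\to Y$ is injective for every $n$.
\item[(iii)] If $(W_{T_0})$ holds for some $T_0$, then for every bounded interval $I$ of positive length
\begin{equation}\label{eq:plate}
\|a^+\|_1+\|a^-\|_1\le C_I\big\|\dn(e^{itL}a^++e^{-itL}a^-)\big\|_{L^2(I;Y)}\,,\qquad a^\pm\in X_1\,.
\end{equation}
\end{itemize}
\end{proposition}
For (i) see \cite{Li,Le} and \cite[Chapter 7]{TW}. Statement (ii) is elliptic unique continuation. As for (iii), the compactness--uniqueness argument of \cite{BLR} removes the lower order terms from $(W_T)$ when $T>T_0$. Exact observability of the wave equation in turn implies that of the hinged plate in every positive time, which is \eqref{eq:plate}, see \cite[Sections 6.7, 6.8 and 7.5]{TW} and \cite{Le}.

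By Bernstein's theorem, (K) means that $k(t)=\int\eta e^{-\eta t}\,d\kappa(\eta)$ for a probability measure $\kappa$ on $[0,\infty)$. In particular $k(0)=\int\eta\,d\kappa$. Denoting Laplace transforms by a hat, we define on $\Sigma=\C\setminus(-\infty,0]$
$$w(s)=\int\frac{d\kappa(\eta)}{s+\eta}\,,\qquad m(s)=s\,w(s)=1-\hat k(s)\,.$$
These functions are holomorphic in $\Sigma$ and positive on $(0,\infty)$.

\begin{lemma}\label{le:m}
\begin{itemize}
\item[(i)] If $\theta=\arg s\in(0,\pi)$, then $\Im w(s)<0$, $-\theta\le\arg w(s)<0$ and $0\le\arg m(s)<\theta$. In particular $m$ has no zeros in $\Sigma$.
\item[(ii)] On each sector $|\arg s|\le\theta_0<\pi$ we have $|m(s)|\le C$, $|m(s)-1|\le Ck(0)/|s|$, and $|m(s)|\ge c|s|$ for $|s|\le1$.
\item[(iii)] If $\Re s>0$ and $\la>0$, then $\Re w(s)>0$, $|s^2+\la m(s)|\ge(\Re s)^2$ and $|s^2+\la^2|\ge(\Re s)^2$.
\end{itemize}
\end{lemma}
\begin{Proof}
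The numbers $1/(s+\eta)$ have arguments in $[-\theta,0)$. This gives (i), and also $|w(s)|\ge\cos(\theta_0/2)\int|s+\eta|^{-1}d\kappa$, whence the lower bound in (ii). The upper bounds follow from $|s+\eta|\ge c(|s|+\eta)$. For (iii) write $s^2+\la m=s(s+\la w)$ and $s^2+\la^2=(s+i\la)(s-i\la)$.
\end{Proof}

\section{The Hilbert Uniqueness Method}

We recall the duality argument of \cite{Li} in the form that we need. The weak solution of \eqref{eq:sys} is defined through its Fourier coefficients. For a real $e\in E_n$, the functions $y_i=\langle u_i,e\rangle$ solve, with null initial data,
\begin{equation}\label{eq:modal}
\begin{cases}
y_1''+\la_n(y_1-k*y_1)+Ay_2=-\int_\Gamma(g_1-k*g_1)\,\dn e\,,\\
y_2''+\la_n^2y_2+By_1=\int_\Gamma g_2\,\dn e\,.
\end{cases}
\end{equation}
After reversal of time, the adjoint system is
\begin{equation}\label{eq:adj}
z_1''+L(z_1-k*z_1)+Bz_2=0\,,\qquad z_2''+L^2z_2+Az_1=0\,,\qquad t\ge0\,,
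\end{equation}
with initial data
$$Z=(z_{10},z_{11},z_{20},z_{21})=(z_1,z_1',z_2,z_2')(0)\in F:=X_1\times X_0\times X_1\times X_{-1}\,.$$
We call $Z$ {\em finite} if its components are finite sums of eigenfunctions. For such data we set
$$\Ob_TZ=(\dn z_1,\dn z_2)\in L^2(0,T;Y)^2\,.$$
Convolving \eqref{eq:modal} with the coefficients of $z_1,z_2$ and adding, we obtain
\begin{multline}\label{eq:dual}
\sum_{i=1}^2\big(\langle u_{it}(T),z_{i0}\rangle+\langle u_i(T),z_{i1}\rangle\big)\\
=\int_0^T\!\!\int_\Gamma\big(g_2(t)\,\dn z_2(T-t)-(g_1-k*g_1)(t)\,\dn z_1(T-t)\big)\,.
\end{multline}
The pairing on the left identifies $\Hs$ with the dual of $F$.

\begin{lemma}\label{le:hum}
System \eqref{eq:sys} is reachable in time $T$ if and only if
\begin{equation}\label{eq:inv}
\|Z\|_F\le C\|\Ob_TZ\|\qquad\text{for all finite }Z\,.
\end{equation}
If $\Ob_T$ extends to a bounded injective operator on $F$, the states reached at time $T$ form a dense subspace of $\Hs$.
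\end{lemma}
\begin{Proof}
The Volterra operator $g\mapsto g-k*g$ is an isomorphism of $L^2(0,T;Y)$. If \eqref{eq:inv} holds, each target defines a bounded functional of $\Ob_TZ$, and the Riesz theorem provides the controls. Conversely, if every target is reached, \eqref{eq:dual} shows that $\{Z\text{ finite}:\|\Ob_TZ\|\le1\}$ is weakly bounded in $F$, hence bounded. Finally, when $\Ob_T$ is bounded, \eqref{eq:dual} says that the map from controls to final states is its transpose, up to an isomorphism.
\end{Proof}

Let $Z_n=(z_{10,n},z_{11,n},z_{20,n},z_{21,n})$ be the component of $Z$ in $E_n^4$, and put $\Phi_{in}(s)=sz_{i0,n}+z_{i1,n}$. The corresponding components of the solution of \eqref{eq:adj} have Laplace transforms
\begin{equation}\label{eq:lap}
\hat z_{1n}=\frac{(s^2+\la_n^2)\Phi_{1n}-B\Phi_{2n}}{D(s,\la_n)}\,,\qquad
\hat z_{2n}=\frac{(s^2+\la_nm)\Phi_{2n}-A\Phi_{1n}}{D(s,\la_n)}\,,
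\end{equation}
where
\begin{equation}\label{eq:D}
D(s,\la)=(s^2+\la m)(s^2+\la^2)-\ga=m\la^3+s^2\la^2+ms^2\la+s^4-\ga\,,\qquad\ga:=AB\,.
\end{equation}

\section{Spectral analysis}

In this section $k(0)<\infty$ and $\ga\ne0$. We regard $D=0$ as a cubic equation for $\la$.

\subsection{The three roots}

Set $S_R=\{s:|s|\ge R,\ |\arg s|\le3\pi/4\}$.

\begin{lemma}\label{le:roots}
For $R$ large, the roots of $D(s,\cdot)$ are holomorphic functions on $S_R$ satisfying
$$\ell_0(s)=-s^2/m(s)+O(|s|^{-4})\,,\qquad\ell_\pm(s)=\pm is+O(|s|^{-3})\,.$$
Let $Q(s,\la)=(\la-\ell_+(s))(\la-\ell_-(s))$. For $n$ large, $Q(\cdot,\la_n)$ has exactly two zeros in $S_R$, namely $s_n^\pm=\pm i\la_n+O(\la_n^{-3})$, and $|\partial_sQ(s_n^\pm,\la_n)|\ge\la_n$. Moreover, for $n$ large, $D(\cdot,\la_n)$ has at least four distinct zeros in $\Sigma$.
\end{lemma}
\begin{Proof}
The equation reads $(\la+s^2/m)(\la-is)(\la+is)=\ga/m$, with $m\to1$. So the first claim follows from Rouch\'e's theorem. The equation $\ell_\mp(s)=\la_n$ forces $s=\pm i\la_n+O(\la_n^{-3})$, and by Rouch\'e's theorem it has exactly one solution in the unit disc around $\pm i\la_n$. There $\ell_\mp'\to\mp i$ by Cauchy's estimates, so $|\partial_sQ|\sim2\la_n$. Finally, $\la^{-3}D(\sqrt\la\,\zeta,\la)\to\zeta^2+1$ uniformly near $\zeta=\pm i$, which yields two more zeros.
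\end{Proof}

\begin{lemma}\label{le:irr}
The function $\ell_0^2$ has no meromorphic continuation to $\Sigma$.
\end{lemma}
\begin{Proof}
Suppose it has. Then $\ell_0=(\ga/(s^2+\ell_0^2)-s^2)/m$ extends to a meromorphic solution $\ell$ of $D(s,\ell(s))=0$ in $\Sigma$. Since $m\ne0$, $\ell$ has no poles. It is real for large positive $s$, hence on all of $(0,\infty)$.

We first determine its behaviour as $s\to0$ in the closed first quadrant. The function $v=m^{1/3}\ell$ satisfies
$$v^3+s^2m^{-2/3}v^2+s^2m^{2/3}v+s^4=\ga\,,$$
so $v^3\to\ga$ by Lemma \ref{le:m}(ii). Being continuous, and real on the real axis, $v$ tends to the real cube root of $\ga$. Thus $\zeta=\ell/s$ satisfies
$$\zeta\sim\ga^{1/3}m^{-1/3}s^{-1}\quad(s\to0)\,,\qquad\zeta\sim-s\quad(s\to\infty)\,.$$
On the ray $\arg s=\theta$, the argument of $m^{-1/3}s^{-1}$ lies in $[-4\theta/3,-\theta]$. Moreover
\begin{equation}\label{eq:zeta}
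(1+w\zeta)(1+\zeta^2)=\ga/s^4\,.
\end{equation}

If $\ga<0$, take $\theta=\pi/2$. Then $\Im\zeta$ is positive near $0$ and negative near $\infty$, so $\zeta$ is real at some point of the ray. There the right-hand side of \eqref{eq:zeta} is negative. Since $\Im w\ne0$, we get $\zeta=0$, and then $1<0$.

If $\ga>0$, take $\theta=\pi/4$. Now $\Re\zeta$ changes sign, so $\zeta$ is purely imaginary at some point of the ray. The right-hand side of \eqref{eq:zeta} is again negative, and $1+\zeta^2$ is real. Since $\Re w\ne0$, we get $\zeta=0$ and the same contradiction.
\end{Proof}

\subsection{Resonances}

Let $s,\tau\in\C$, and suppose that $\tau\la^3+s^2\la^2+\tau s^2\la+s^4-\ga$ has three distinct positive roots $a,b,c$, with elementary symmetric functions $e_1,e_2,e_3$. Vieta's formulas give
\begin{equation}\label{eq:vieta}
s^2=e_2>0\,,\qquad\tau=-e_2/e_1<0\,,\qquad\ga=e_2(e_2-e_3/e_1)=G(a,b,c)\,.
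\end{equation}
Conversely, any positive triple with $G=\ga$ is the system of roots for these values of $s^2$ and $\tau$. The symmetric function $G=e_2(a+b)(c+ab/e_1)$ is strictly increasing and unbounded in each variable. In particular $\Ex$ has no finite accumulation point.

\begin{lemma}\label{le:count}
Let $\ga>0$, $0<\alpha<\om$, and $m(s)=1-\sum_{l=1}^N\beta_l/(s+\eta_l)$, where $N\ge1$, $\beta_l>0$ and $0<\eta_1<\dots<\eta_N$. Call a number $s<0$, not a pole of $m$, a {\em resonance} if $D(s,\cdot)$ has three distinct roots in $[\alpha,\om]$. Then at least one of $\alpha$, $\om$ is a root for no more than $N$ resonances.
\end{lemma}
\begin{Proof}
Assume that each of $\alpha,\om$ is a root for at least $N+1$ resonances.

{\em Step 1: normalization.} Write $\ga=8r^4$, $r>0$, and substitute $r\la$, $-\sqrt3\,r\si$, $-r\mu$ for $\la$, $s$, $m$. We keep the names $\alpha,\om,\eta_l$ for the rescaled quantities. The equation $D=0$ becomes $\mu(\si)=f_\la(\si)$, where
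$$\mu(\si)=\sum_{l=1}^N\frac{b_l}{\eta_l-\si}-b_0\quad(b_0,\dots,b_N>0)\,,\qquad
f_\la(\si)=\frac1\la\Big(3\si^2-\frac8{3\si^2+\la^2}\Big)\,.$$
At a resonance $e_2=3\si^2$, $\mu>0$ and $G=8=G(1,1,1)$. Hence $\alpha<1<\om$. Put
$$x=1-\alpha/\om\,,\qquad\de=x/32\,,\qquad J=[1-2\de,1]\,,\qquad f=f_\alpha\,,\qquad g=f_\om\,.$$
Consider a triple in $[\alpha,\om]$, not all equal, with $G=8$, and define $\si>0$ by $e_2=3\si^2$. With cyclic sums, and using $|b-c|\le x\max(b,c)$, we have
$$0<\si^{-4}-1=\frac{e_1e_2-9e_3}{8e_1e_2}=\frac{\sum a(b-c)^2}{8e_1e_2}\le\frac{x^2\sum a(b^2+c^2)}{8e_1e_2}\le\frac{x^2}8\,.$$
Therefore $\si\in(1-\de,1)$. In particular all resonances lie in this interval.

{\em Step 2: estimates for $f$ and $g$.} With $u=3\si^2+\la^2$,
$$\la f_\la'=6\si+\frac{48\si}{u^2}\,,\qquad\la f_\la''=6+\frac{48(\la^2-9\si^2)}{u^3}\,,\qquad\la f_\la'''=\frac{1728\,\si(3\si^2-\la^2)}{u^4}\,.$$
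On $J\subset[15/16,1]$, for $\la\le1$, we have $0<\la f'''_\la\le64\si^{-5}<90$. Since $f_1(1)=1$, $f_1'(1)=9$ and $f_1''(1)=0$, it follows that $9\le f_1'\le9+180\de^2\le9(1+\de)$ on $J$. Also $\alpha f'\ge f_1'\ge\om g'>0$ and $\om g\ge f_1$. Setting $M=9/\alpha$, we obtain on $J$
\begin{equation}\label{eq:fg}
f'\ge M\,,\qquad0<g'\le(1-31\de)M\,,\qquad f'''\le10M\,,\qquad g''<10<2M\,.
\end{equation}
On $[1-\de,1]$ we have in addition
\begin{equation}\label{eq:gg}
\frac g{g'}\ge\frac{f_1}{f_1'}\ge\frac1{9(1+\de)}-\de>\frac1{14}\,.
\end{equation}

{\em Step 3: two special points.} Since $\mu<0$ beyond $\eta_N$, the resonances lie in the $N$ intervals into which the poles divide $(-\infty,\eta_N)$. One of these contains two resonances at which $\mu=g$. Two consecutive zeros of $\mu-g$ cannot both have positive derivative. So there is a point $\si_*$ between these resonances, possibly equal to one of them, with
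$$\mu(\si_*)=g_*:=g(\si_*)\,,\qquad\mu'(\si_*)=\sum_lw_l\le g_*':=g'(\si_*)\,,\qquad w_l:=\frac{b_l}{(\eta_l-\si_*)^2}\,.$$
From $\sum_lw_l(\eta_l-\si_*)=g_*+b_0$ and \eqref{eq:gg} we get $\eta_N-\si_*>1/14$, so $\eta_N>1$. We also record the identity
\begin{equation}\label{eq:mu}
\mu(\si)=g_*+(\si-\si_*)\sum_lw_l\,\frac{\eta_l-\si_*}{\eta_l-\si}\,.
\end{equation}

Each of $\alpha,\om$ belongs to a triple in $[\alpha,\om]$ with $G=8$. By monotonicity and continuity, $G(\alpha,b,\om)=8$ for some $b\in[\alpha,\om]$. Step 1 then gives $\si_0\in(1-\de,1)$ with $f(\si_0)=g(\si_0)$. At a resonance with roots $a,b,c$, the difference $f_\la-\mu$ has the sign of $-(\la-a)(\la-b)(\la-c)$, so $g\le\mu\le f$ there. As $f-g$ is strictly increasing on $J$, we conclude that $\si_0\le\si_*$.

{\em Step 4: the endpoints of $J$.} Let $n_L$ be the number of poles $\eta_l\le\si_-:=1-2\de$, and let $n_R\ge1$ be the number of poles $\eta_l\ge1$.

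If $n_L=0$, all the fractions in \eqref{eq:mu} are less than $1$ at $\si_-$. Hence $\mu(\si_-)\ge g_*-(\si_*-\si_-)g_*'$. On the other hand, by \eqref{eq:fg} and Taylor's formula,
\begin{align*}
f(\si_-)\le g(\si_0)-M(\si_0-\si_-)&\le g_*-(\si_*-\si_0)g_*'+M\de^2-M(\si_0-\si_-)\\
&\le g_*-(\si_*-\si_-)g_*'+M\de^2-31M\de^2\,.
\end{align*}
Thus $n_L=0$ implies $\mu(\si_-)>f(\si_-)$.

If $n_R=1$, then at $\si=1$ the fractions in \eqref{eq:mu} are less than $1$ for $l<N$, and the last one is at most $1/(1-14\de)$. Thus $n_R=1$ implies
$$\mu(1)\le g_*+(1-\si_*)M\,\frac{1-31\de}{1-14\de}<f(\si_*)+(1-\si_*)M\le f(1)\,.$$

{\em Step 5: at most one zero of $\mu-f$ in $J$ satisfies $\mu'\le f'$.} Suppose that $y<z$ are two such zeros. Put $u_l=(\eta_l-y)(\eta_l-z)$ and $q=(f(z)-f(y))/(z-y)$. Then $\sum_lb_l/u_l=q$, so
$$V:=\sum_{u_l>0}\frac{b_l}{u_l}\ge M\,.$$
By the error formula for the trapezoidal rule, applied to $f'$,
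$$\sum_l\frac{b_l}{u_l^2}=\frac{\mu'(y)+\mu'(z)-2q}{(z-y)^2}\le\frac{f'(y)+f'(z)-2q}{(z-y)^2}\le\frac16\max_Jf'''\le4V\,.$$
If $u_l>0$, then $|\eta_l-\si_*|\le\sqrt{u_l}+2\de$, and so
$$\frac{b_l}{u_l}\le\sqrt{w_l}\,\Big(\sqrt{\frac{b_l}{u_l}}+2\de\,\frac{\sqrt{b_l}}{u_l}\Big)\,.$$
Summing and using the Cauchy--Schwarz inequality, we find $V\le\sqrt{g_*'V}\,(1+4\de)$. Hence $M\le V\le(1-31\de)(1+4\de)^2M<M$, which is absurd.

{\em Step 6: counting.} Move the endpoints of $J$ slightly inwards, so that they are neither zeros nor poles of $\mu-f$. Let $\chi_L$, $\chi_R$ equal $1$ if $\mu>f$ at the left, respectively right, endpoint, and $0$ otherwise. By Step 4, $n_L+\chi_L\ge1$ and $n_R-\chi_R\ge1$.

The function $\mu-f$ passes from positive to negative values at each of the $N-n_L-n_R$ poles in the interval. By Step 5 it passes from negative to positive values at each of its zeros, with at most one exception. So the number of its distinct zeros in the interval is at most
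$$(N-n_L-n_R)+(\chi_R-\chi_L)+2\le N\,.$$
This contradicts the assumption that $\alpha$ is a root for $N+1$ resonances.
\end{Proof}

\subsection{Independence of the modes}

Given scalar polynomials $\varphi_{1n},\varphi_{2n}$ of degree at most one, define, as in \eqref{eq:lap},
$$P_n=(s^2+\la_n^2)\varphi_{1n}-B\varphi_{2n}\,,\qquad N_n=(s^2+\la_nm)\varphi_{2n}-A\varphi_{1n}\,,$$
$$D_n=D(s,\la_n)\,,\qquad U_n=P_n/D_n\,,\qquad V_n=N_n/D_n\,.$$
Then
\begin{equation}\label{eq:UV}
AU_n+(s^2+\la_n^2)V_n=\varphi_{2n}\,.
\end{equation}

\begin{proposition}\label{pr:indep}
Assume {\rm (H)}. Suppose that the series of meromorphic functions $\sum_nU_n$ and $\sum_nV_n$ converge to $0$ locally uniformly in $\Sigma$. Then $\varphi_{1n}=\varphi_{2n}=0$ for all $n$.
\end{proposition}
\begin{Proof}
Call $n$ {\em active} if $(\varphi_{1n},\varphi_{2n})\ne0$. Since $B\ne0$, this means that $P_n$ is a nonzero polynomial, of degree at most three. Suppose that active indices exist.

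{\em Step 1: poles.} Let $s_0\in\Sigma$ be a pole of some $U_n$, hence of $V_n$ by \eqref{eq:UV}. At most three of the $D_j$ vanish at $s_0$. Let $q$ be the largest order of the poles of the $V_j$ at $s_0$, and let $c_j$ be the coefficient of $(s-s_0)^{-q}$ in $V_j$. The hypothesis and \eqref{eq:UV} give
$$\sum_jc_j=\sum_j\la_j^2c_j=0\,,$$
so three of the $c_j$ are nonzero. Thus $D(s_0,\cdot)$ has three distinct roots $\la_j$ with $j$ active, and \eqref{eq:vieta} holds with $\tau=m(s_0)$.

Moreover $q=1$. Otherwise $\partial_sD(s_0,\cdot)$ would have the same three roots, and so would be a multiple of $D(s_0,\cdot)$. Comparing the coefficients of $\la^3$ and $\la$ in \eqref{eq:D} would give $s_0m(s_0)=0$, against \eqref{eq:vieta}.

{\em Step 2: finitely many modes.} No point of $\Sigma$ satisfies $s^2>0$ and $m(s)<0$. Hence the $U_n$ have no poles in $\Sigma$. For large $n$ the function $D_n$ has four zeros in $\Sigma$ by Lemma \ref{le:roots}, so $P_n=0$. From now on sums and products over modes run over the finitely many active indices. Clearly there are at least two of them.

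Replace $m$ by an independent variable $\tau$ in $N_n,D_n,U_n,V_n$, and put $U=\sum U_n$, $V=\sum V_n$. We have
$$D_n(s,\tau)=\la_n(s^2+\la_n^2)(\tau-\tau_n(s))\,,\qquad\tau_n(s)=\frac1{\la_n}\Big(\frac{\ga}{s^2+\la_n^2}-s^2\Big)\,.$$
The functions $\tau_n$ are distinct, so $U(s,\tau)$ is a nonzero rational function. Since $U(s,m(s))=0$, the function $m$ is algebraic. By (H), either $m$ is rational or $\ga\notin\Ex$.

{\em Step 3: the case of rational $m$.} Now $\kappa$ has finite support, and $m$ has the form in Lemma \ref{le:count}, with $N\ge0$. The two sums vanish as rational functions, so Step 1 applies at every $s_0\in\C$ which is not a pole of $m$. The rational function $D(\cdot,\la_n)$ has $N+4$ zeros. Hence, for active $n$, $U_n$ has at least $N+1$ poles among them. They are simple by Step 1, and negative by \eqref{eq:vieta}, which also forces $N\ge1$ and $\ga>0$. This contradicts Lemma \ref{le:count}, applied to the smallest and the largest active eigenvalue.

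{\em Step 4: the case $\ga\notin\Ex$.} Let ${\cal R}(s,\tau)=r(s)\prod_{i=1}^e(\tau-m_i(s))$ be the irreducible polynomial of $m=m_1$. It divides the numerators of $U$ and $V$, and it divides no $D_j$. Fix an active $n$ and consider the resultant
$$\rho(s)=r(s)\prod_{i=1}^eD_n(s,m_i(s))=\big(-\la_n(s^2+\la_n^2)\big)^e\,{\cal R}(s,\tau_n(s))\,,$$
which is a polynomial. We show that $\deg\rho\ge4$ and that $\rho$ divides $P_n$, a contradiction.

As $s\to+\infty$, the algebraic function $m_i/s^2$ has a limit in $\C\cup\{\infty\}$. This limit equals $-1/\la_j$ for at most one $j$. For all other $j$ we have $|D_j(s,m_i)|\ge cs^4$, so $U_j(s,m_i)=O(1/s)$. Since $U(s,m_i)=0$, the last bound holds for every $j$. Hence $|D_n(s,m_i)|\ge cs$ for each $i$. As $D_n(s,m_1)\sim s^4$, we get $\deg\rho\ge4$.

Next fix $s_0\ne\pm i\la_n$. By \eqref{eq:vieta} and $\ga\notin\Ex$, we can choose an active $n'\ne n$ such that $D_j(s_0,\tau_n(s_0))\ne0$ for $j\ne n,n'$. By \eqref{eq:UV},
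$$AU+(s^2+\la_{n'}^2)V=\sum_j\varphi_{2j}+\sum_{j\ne n'}(\la_{n'}^2-\la_j^2)\frac{N_j}{D_j}\,.$$
Multiply by $\prod_{j\ne n'}D_j$, a product of $h$ factors, say. The result is a polynomial of degree at most $h$ in $\tau$ which is divisible by ${\cal R}$. Write it as ${\cal R}{\cal R}_1$. On the curve $\tau=\tau_n(s)$ we obtain
\begin{equation}\label{eq:div}
{\cal R}{\cal R}_1=(\la_{n'}^2-\la_n^2)\,N_n\prod_{j\ne n,n'}D_j\,,\qquad N_n=-\frac{AP_n}{s^2+\la_n^2}\,.
\end{equation}
Hence the order of vanishing of $\rho$ at $s_0$ is at most that of $P_n$.

If $s_0=\pm i\la_n$, then $\tau_n$ has a simple pole at $s_0$. Take any active $n'\ne n$ and divide the first identity in \eqref{eq:div} by $\tau_n^h$. At $s_0$, the function ${\cal R}/\tau_n^e$ has the order of $\rho$, and ${\cal R}_1/\tau_n^{h-e}$ is bounded. Also $N_n/\tau_n$ has the order of $P_n$, and $D_j/\tau_n\to\la_j(\la_j^2-\la_n^2)\neq0$ for $j\ne n$. The same inequality of orders follows. So $\rho$ divides $P_n$.
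\end{Proof}

\section{Direct and inverse inequalities}

\subsection{The direct inequality and a compactness property}

\begin{proposition}\label{pr:comp}
Let $k(0)=2b<\infty$ and $A,B\in\R$. There is $\si>0$ such that
\begin{equation}\label{eq:dir}
\int_0^\infty e^{-2\si t}\big(\|\dn z_1\|_Y^2+\|\dn z_2\|_Y^2\big)\,dt\le C\|Z\|_F^2\,.
\end{equation}
Thus the traces and $\Ob_T$ are defined by continuity for all $Z\in F$. Let $v_1''+Lv_1=0$ and $v_2''+L^2v_2=0$, with initial data $Z$, and put $\Ob_T^0Z=(e^{-bt}\dn v_1,\dn v_2)$. Then $\Ob_T-\Ob_T^0$ is compact for every $T>0$.
\end{proposition}
\begin{Proof}
Let $\varrho=k+k*\varrho$ be the resolvent kernel. Since $k'\in L^1(0,\infty)$ and $\int_0^\infty e^{-t}k<1$, both $e^{-t}\varrho$ and $e^{-t}\varrho'$ are integrable, and $\varrho(0)=2b$. Apply $I+\varrho\,*$ to the first equation in \eqref{eq:adj} and integrate by parts (MacCamy's transformation):
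\begin{equation}\label{eq:mac}
z_1''+2bz_1'+Lz_1=\varrho\,z_{11}-\varrho'*z_1'-B(z_2+\varrho*z_2)\,.
\end{equation}
Duhamel's formula and Gronwall's lemma give $\|(z_1,z_1',z_2,z_2')(t)\|_F\le Ce^{Ct}\|Z\|_F$. Proposition \ref{pr:known}(i), used on consecutive unit intervals, then yields \eqref{eq:dir}.

By Ascoli's theorem, the maps $Z\mapsto z_i$ are compact from $F$ into $C([0,T];X_0)$. Hence $Z\mapsto\dn(z_2-v_2)$ is compact. The function $y=e^{bt}z_1-v_1$ solves
$$y''+Ly=e^{bt}\big(b^2z_1-B(z_2+\varrho*z_2)-\varrho'*z_1'+\varrho\,z_{11}\big)\,,\qquad y(0)=0\,,\quad y'(0)=bz_{10}\,.$$
By Proposition \ref{pr:known}(i), the initial velocity and the first two source terms contribute compact operators to $\dn y$.

By the same estimate, the last two contributions depend continuously, in operator norm, on $\varrho'$ and $e^{bt}\varrho$ in $L^1(0,T)$. So we may replace each of these functions by some $\psi\in C_c^\infty(0,T)$. The source $\psi*z_1'=\psi'*z_1-\psi z_{10}$ depends compactly on $Z$. The solution with source $\psi z_{11}$ equals $\psi L^{-1}z_{11}$ minus the solution with source $\psi''L^{-1}z_{11}$. The normal derivatives of both depend compactly on $z_{11}\in X_0$.
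\end{Proof}

\subsection{Uniqueness in arbitrarily small time}

\begin{theorem}\label{th:uniq}
Assume {\rm (H)}, $k(0)<\infty$, $AB\ne0$, and $(W_{T_0})$ for some $T_0$. Then $\Ob_T$ is injective on $F$ for every $T>0$.
\end{theorem}
\begin{Proof}
On a compact subset of $\Sigma$ we have $|D(s,\la_n)|\ge c\la_n^3$ for large $n$, so $\|\hat z_{in}(s)\|_2\le C\|Z_n\|_F$ by \eqref{eq:lap}. Hence
$$O_i(s)=\sum_n\dn\hat z_{in}(s)\,,\qquad i=1,2\,,$$
are $Y$-valued meromorphic functions in $\Sigma$. For $\Re s$ large they are the Laplace transforms of $\dn z_i$, by \eqref{eq:dir} and density of the finite data. Suppose that $\Ob_TZ=0$.

{\em Step 1: cancelling the wave frequencies.} Since $\ell_0+\ell_++\ell_-=-s^2/m$, the quantity
$$\Lambda(s)=Q(s,\la)-(\la+\ell_0)(\la+s^2/m)$$
does not depend on $\la$. Taking $\la=-s^2/m$ shows that $\Lambda(s)\sim s^4$. We enlarge $R$ so that $\Lambda\neq0$ on $S_R$. From $A\hat z_{1n}+(s^2+\la_n^2)\hat z_{2n}=\Phi_{2n}$, \eqref{eq:lap} and $D=m(\la-\ell_0)Q$ we obtain
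\begin{equation}\label{eq:H}
H_n(s):=\frac{A\hat z_{1n}+(s^2+\ell_0^2)\hat z_{2n}}{\Lambda}
=\frac1{Q(s,\la_n)}\Big(\Phi_{2n}+\frac{A(\la_n+\ell_0)}{m\Lambda}\,\Phi_{1n}\Big)\,.
\end{equation}
The multipliers $A/\Lambda$ and $(s^2+\ell_0^2)/\Lambda$ are bounded and holomorphic in a right half-plane. By the Paley--Wiener theorem,
$$\frac{AO_1+(s^2+\ell_0^2)O_2}{\Lambda}=\sum_n\dn H_n$$
is the Laplace transform of a function $h\in L^2_{loc}([0,\infty);Y)$. This function depends continuously on $Z$, and for our $Z$ it vanishes on $(0,T)$.

{\em Step 2: a representation of $h$.} The zeros of the functions $Q(\cdot,\la_n)$, $n\ge1$, form a locally finite set. So we may choose $R$ such that none lies on the arc of $\partial S_R$. On the two rays of $\partial S_R$, the numbers $\pm is$ make an angle at least $\pi/4$ with the positive axis. It follows that
$$|Q(s,\la_n)|\ge c(\la_n+|s|)^2\quad\text{and}\quad\|H_n(s)\|_2\le C\|Z_n\|_F\qquad(s\in\partial S_R,\ n\ge1)\,.$$
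For $n\ge n_0$, with $n_0$ large, the only poles of $H_n$ in $S_R$ are $s_n^\pm$. By Lemma \ref{le:roots} and \eqref{eq:H}, the residues $a_n^\pm\in E_n$ satisfy $\|a_n^\pm\|_1\le C\|Z_n\|_F$.

For fixed $n$ we have $H_n=O(1/|s|)$, so the line of Laplace inversion can be moved to $\partial S_R$. This gives $h=p_a+q$ for $t>0$, where
$$p_a(t)=\dn\sum_{n\ge n_0}\big(e^{s_n^+t}a_n^++e^{s_n^-t}a_n^-\big)\,,\qquad
q(t)=q_0(t)+\frac1{2\pi i}\int_{\partial S_R}e^{st}\,\dn\sum_nH_n(s)\,ds\,.$$
Here $q_0$ is the exponential polynomial coming from the poles of $H_n$, $n<n_0$. The function $q$ is holomorphic for $|\arg t|<\pi/4$. The identity holds first for finite data, and then for all $Z$ by continuity, in view of the upper bound in \eqref{eq:pa} below.

{\em Step 3: $h$ is analytic.} For any sequence $a=(a_n^\pm)_{n\ge n_0}$ with $a_n^\pm\in E_n$, let $\|a\|^2=\sum_{n,\pm}\|a_n^\pm\|_1^2$. Put $\varepsilon=\sup_{n\ge n_0}|s_n^\pm\mp i\la_n|$. As in the classical stability theorems for nonharmonic Fourier series \cite{Yo}, expand $e^{(s_n^\pm\mp i\la_n)t}$ in powers of $t$. By Proposition \ref{pr:known}(i), replacing $s_n^\pm$ with $\pm i\la_n$ changes $p_a$ by at most $C_{T'}(e^{\varepsilon T'}-1)\|a\|$ in $L^2(0,T';Y)$. Let $I=(T/3,2T/3)$. Taking $n_0$ large and using \eqref{eq:plate}, we get
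\begin{equation}\label{eq:pa}
\|a\|\le C\|p_a\|_{L^2(I;Y)}\,,\qquad\|p_a\|_{L^2(0,T';Y)}\le C_{T'}\|a\|\quad\text{for all }T'>0\,.
\end{equation}

For our sequence of residues, $p_a=-q$ on $(0,T)$. The $j$-th difference quotient of $p_a$ with step $\de$ corresponds to the coefficients $\big((e^{\de s_n^\pm}-1)/\de\big)^ja_n^\pm$. Let $\de\to0$ in the first inequality of \eqref{eq:pa}. Fatou's lemma gives
$$\big\|\big((s_n^\pm)^ja_n^\pm\big)\big\|\le C\|q^{(j)}\|_{L^2(I;Y)}\le C^{j+1}j!\,.$$
By the second inequality, $\|p_a^{(j)}\|_{L^2(0,T';Y)}\le C_{T'}C^{j+1}j!$ for all $j$ and $T'$. So $p_a$, and hence $h$, is real analytic on $(0,\infty)$. Since $h=0$ on $(0,T)$, $h$ vanishes identically.

{\em Step 4: conclusion.} We have shown that $AO_1+(s^2+\ell_0^2)O_2=0$ for $\Re s$ large. If $\langle O_2,\xi\rangle_Y\not\equiv0$ for some $\xi\in Y$, then
$$-s^2-A\,\frac{\langle O_1,\xi\rangle_Y}{\langle O_2,\xi\rangle_Y}$$
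continues $\ell_0^2$ meromorphically to $\Sigma$, against Lemma \ref{le:irr}. Hence $O_2\equiv0$, and then $O_1\equiv0$. For every $\xi\in Y$, Proposition \ref{pr:indep} now applies to $\varphi_{in}=\langle\dn\Phi_{in},\xi\rangle_Y$. Therefore $\dn\Phi_{in}=0$, and $Z=0$ by Proposition \ref{pr:known}(ii).
\end{Proof}

\subsection{The string at the critical time}

The next result is needed only when $AB=0$. For a string with Neumann control and a kernel of class $H^2$, the critical time is treated by a different method in \cite{AB}.

\begin{proposition}\label{pr:string}
Let $\Omega=(0,\pi)$ and $k(0)<\infty$. Let $z''+L(z-k*z)=0$, with initial data $(v_0,v_1)\in X_1\times X_0$. If $z_x(\cdot,\pi)=0$ on $(0,2\pi)$, then $v_0=v_1=0$.
\end{proposition}
\begin{Proof}
Let $p(s)=s\,m(s)^{-1/2}$ and $\Pi=\{\Re p>0\}$. By Lemma \ref{le:m}, $\frac12|\arg s|\le|\arg p(s)|\le|\arg s|$. Moreover, in closed subsectors of $\Sigma$, $p(s)$ tends to $0$ and to $\infty$ with $s$. So $p:p^{-1}(\Pi)\to\Pi$ is proper. Positive values are taken only on $(0,\infty)$, where $p^2=s/w(s)$ has positive derivative. Hence this map has degree one, and it has a holomorphic inverse $s(p)$.

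We claim that
\begin{equation}\label{eq:sp}
\Re\frac{s(p)}p\ge0\,,\qquad s(p)=p+O(1)\qquad\text{on }\Pi\,.
\end{equation}
The first property holds because $s/p=m^{1/2}$. For large $|p|$ the second follows from Rouch\'e's theorem, applied to $s=p\,m(s)^{1/2}$. It remains to see that $s(p)$ is bounded for bounded $p$. If $\Im s>0$ and $p(s)\in\Pi$, then $p^{-2}=\int d\kappa/(s(s+\eta))$ has negative imaginary part. Since $|s+\eta|^2=|s|^2+\eta(2\Re s+\eta)$, this gives
$$0<\int\frac{2\Re s+\eta}{|s+\eta|^2}\,d\kappa\le\frac{2\Re s+k(0)}{|s|^2}\,.$$
By symmetry, $\Re s(p)>-k(0)/2$ on $\Pi$. So large values of $s(p)$ lie in $S_R$, where $|p|\sim|s|$. This proves \eqref{eq:sp}.

We may assume that $v_0,v_1$ are real. Define the odd entire functions $\Psi_j(p)=\int_0^\pi v_j(x)\sinh(px)\,dx$, and set $\Psi(p)=s(p)\Psi_0(p)+\Psi_1(p)$ on $\Pi$. Since $p\Psi_0=-\int_0^\pi v_0'\cosh(px)\,dx$, the functions $e^{-\pi p}\Psi$ and $e^{-\pi p}\Psi_0/p$ belong to the Hardy space $H^2(\Pi)$.

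Multiply $s^2\hat z-m\hat z_{xx}=sv_0+v_1$ by $\sinh(px)$ and integrate. For large real $s$ we get
$$\Psi(p)=-m(s)\sinh(\pi p)\,\hat z_x(s,\pi)\,.$$
By hypothesis and \eqref{eq:sp}, $e^{-\pi p}\Psi(p)=O(e^{-2\pi p})$ as $p\to+\infty$. We use the classical fact that a function in $L^2(0,\infty)$ whose Laplace transform is $O(e^{-2\pi p})$ as $p\to+\infty$ vanishes on $(0,2\pi)$. It gives $e^{\pi p}\Psi\in H^2(\Pi)$.

Consequently $\Psi\Psi_0/p$ belongs to the Hardy space $H^1(\Pi)$, and its integral over the imaginary axis is zero. The term $\Psi_1\Psi_0/p$ is odd, and $\Psi_0$ is purely imaginary on that axis. In terms of boundary values, we obtain
$$\int_\R\frac{s(i\xi)}{i\xi}\,|\Psi_0(i\xi)|^2\,d\xi=0\,.$$
By \eqref{eq:sp}, $\Psi_0(i\xi)=0$ for large $|\xi|$, so $v_0=0$. Now $e^{-\pi p}\Psi_1=e^{-\pi p}\Psi$ is $O(e^{-2\pi p})$ and is the transform of a function supported in $[0,2\pi]$. Hence $v_1=0$.
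\end{Proof}

\subsection{Unbounded kernels}

\begin{proposition}\label{pr:sing}
If $k(0)=\infty$, then \eqref{eq:inv} fails for all $T>0$ and $A,B\in\R$.
\end{proposition}
\begin{Proof}
Take $Z=(0,e,0,0)$ with $e\in E_n$ and $\|e\|_0=1$, and write $\la=\la_n$. By Proposition \ref{pr:known}(i), $\|\dn e\|_Y^2\le C\la$. Fix $\si>0$ with $\si^4\ge2|\ga|$, and let $s=\si+i\xi$. From \eqref{eq:lap}, Lemma \ref{le:m}(iii) and Plancherel's theorem,
$$\|\Ob_TZ\|^2\le C\int_\R\frac{\la\,d\xi}{|s|^2|s+\la w(s)|^2}\,.$$
On bounded sets of $\xi$ the integrand is $O(1/\la)$. Everywhere it is at most
$$\frac1{|s|^2\Re w(s)}\;\Re\frac1{s+\la w(s)}\,.$$
The second factor is positive and harmonic in the right half-plane, and it is asymptotic to $1/s$ as $s\to+\infty$. By the Poisson representation, its integral in $\xi$ is at most $\pi$. By Fatou's lemma,
$$|s|^2\Re w(s)=\int\frac{(\si+\eta)|s|^2}{|s+\eta|^2}\,d\kappa\to\infty\qquad\text{as }|\xi|\to\infty\,.$$
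Hence $\|\Ob_TZ\|\to0$ as $n\to\infty$, while $\|Z\|_F=1$.
\end{Proof}

\section{Reachability results}

\begin{theorem}\label{th:main}
Assume {\rm (K)} and {\rm (H)}, and let $T>0$.
\begin{itemize}
\item[(i)] Suppose that $AB\ne0$, or that $\Omega=(0,\pi)$ and $\Gamma=\{\pi\}$. Then \eqref{eq:sys} is reachable in time $T$ if and only if $k(0)<\infty$ and $(W_T)$ holds.
\item[(ii)] Suppose that $AB\ne0$, $k(0)<\infty$, and $(W_{T_0})$ holds for some $T_0$. Then the states reached at time $T$ are dense in $\Hs$.
\end{itemize}
\end{theorem}
\begin{Proof}
Statement (ii) follows from Theorem \ref{th:uniq} and Lemma \ref{le:hum}.

For (i), assume first $k(0)<\infty$ and $(W_T)$. By $(W_T)$, \eqref{eq:plate} and Proposition \ref{pr:comp}, there is a compact operator ${\cal K}$ on $F$, with values in a Hilbert space, such that
$$\|Z\|_F\le C\|\Ob_TZ\|+\|{\cal K}Z\|\,.$$
The operator $\Ob_T$ is injective. For $AB\neq0$ this is Theorem \ref{th:uniq}.

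Consider the interval with $AB=0$. For free waves, $v_x(\cdot,\pi)$ runs through all $2\pi$-periodic functions in $L^2_{loc}$ with mean zero, and its norm over a period is equivalent to the norm of the data. For $T<2\pi$, an infinite dimensional space of such functions vanishes on $(0,T)$. Thus
\begin{equation}\label{eq:2pi}
(W_T)\iff T\ge2\pi\,.
\end{equation}
Let $\Ob_TZ=0$. If $B=0$, Proposition \ref{pr:string} gives $z_1=0$, and then \eqref{eq:plate} gives $z_2=0$. If $A=0$, the same two results apply in the opposite order.

If \eqref{eq:inv} failed, there would be unit vectors $Z^j$ with $\Ob_TZ^j\to0$. By injectivity they would tend weakly to $0$, so ${\cal K}Z^j\to0$, which is impossible. By Lemma \ref{le:hum}, the system is reachable in time $T$.

Conversely, assume reachability, that is, \eqref{eq:inv}. Proposition \ref{pr:sing} gives $k(0)<\infty$. Take $Z=(v_0,v_1,0,0)$. Since $\Ob_T-\Ob_T^0$ is compact, for every $\varepsilon>0$ we have
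$$\|(\Ob_T-\Ob_T^0)Z\|\le\varepsilon\|Z\|_F+C_\varepsilon\big(\|v_0\|_0+\|v_1\|_{-1}\big)\,.$$
For small $\varepsilon$, this and \eqref{eq:inv} yield $(W_T)$.
\end{Proof}

In the setting of \cite{LS}, the set $\Ex$ consists of rational numbers, and the smallest is $G(1,4,9)=2275$. So Theorem \ref{th:main} and \eqref{eq:2pi} give the following.

\begin{corollary}\label{co:main}
Let $\Omega=(0,\pi)$, $\Gamma=\{\pi\}$ and $A,B\in\R$. Let $k(t)=\sum_l\beta_le^{-\eta_lt}$ be a finite or infinite sum with
$$\beta_l,\eta_l>0\,,\qquad\sum_l\beta_l<\infty\,,\qquad\sum_l\beta_l/\eta_l\le1\,,$$
for instance $k(t)=\beta e^{-\eta t}$ with $0<\beta\le\eta$. Then every target in
$$L^2(0,\pi)\times H^{-1}(0,\pi)\times H_0^1(0,\pi)\times H^{-1}(0,\pi)$$
is reached at time $T$, with controls $g_1,g_2\in L^2(0,T)$, if and only if $T\ge2\pi$. If $AB\ne0$ and $0<T<2\pi$, the states reached form a dense proper subspace.

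The same conclusions hold for every bounded kernel satisfying {\rm (K)} and {\rm (H)}. In particular they hold for every bounded kernel satisfying {\rm (K)} when $AB<2275$ or $AB$ is irrational.
\end{corollary}

\end{document}
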